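\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\sv}{\mathsf{sv}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}

\title{Universal Metric Sublinear Algorithms via Sharp Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one sketch, built from $\tilde O(n)$ distance queries to an $n$-point metric space, gives a $(1/2-\eps)$-approximation for \emph{every} problem that maximizes a nonnegative combination of distances and does not depend on the names of the points. In particular, the sketch estimates every monotone norm of the distance matrix that is invariant under relabeling. The sketch is an ultrametric that dominates the input, together with a random relabeling that recovers almost half of each ultrametric distance in expectation.

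When the problem is to place a given weighted graph on the points, we achieve the same ratio in near-linear time. The ratio is optimal problem by problem: for every unweighted graph of maximum degree $n^{1/2-\Omega(1)}$, beating $1/2$ takes $n^{1+\Omega(1)}$ queries. We also show that finding a $k$-hypermatching with any fixed ratio strictly between $1/2$ and $1$ takes $\tilde\Theta(n^2/k)$ queries, which closes a gap left by Esfandiari and Mitzenmacher.
\end{abstract}

\section{Introduction}

This paper asks what a nearly linear number of distances can reveal about a metric space. We use the model of Indyk~\cite{Ind99}. The input is a complete graph $G=(V,E)$ on $n$ points whose weights $w_{u,v}$ form a metric, and a \emph{query} returns one weight in constant time.

Esfandiari and Mitzenmacher~\cite{EM} showed how to sample edges in proportion to their weights with few queries. They applied this \emph{linear sampling} to average distance, densest subgraph, max cut and $k$-hypermatching. They suggested that more problems should be within reach, and they asked about the gap between their upper and lower bounds. Their method needs a sample that hits good solutions many times, so its cost grows as solutions become sparser. It takes $\tilde O(n^2/k)$ queries for $k$-hypermatching,\footnote{The notation $\tilde O$ and $\tilde\Theta$ suppresses logarithmic factors, and $\log$ is the natural logarithm.} and it saves nothing for matchings or tours.

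We treat all problems of this kind together. A \emph{problem} is a nonempty compact set $\F\subseteq\mathbb R_{\ge0}^{E}$ that is closed under permutations of $V$. Its elements are the \emph{solutions}, and the goal is to attain
\[
\opt(w)=\max_{f\in\F}\ \sum_{e\in E}f_ew_e .
\]
The four problems above have this form. So do diameter, maximum matching, maximum spanning tree, maximum TSP, and \emph{dispersion}, which asks for $k$ points with the largest sum of pairwise distances. Another example is \emph{maximum quadratic assignment}. There we are given a weighted graph $P$, which we call a \emph{pattern}, and $\F$ consists of all ways of placing $P$ on the points.

Our main tool strengthens the graph decomposition of~\cite{EM}. That decomposition peels off sets $\nu_1,\nu_2,\dots$ while maintaining an upper bound $L_i$ on the remaining weights. It guarantees that the \emph{average} distance between $\nu_i$ and the remaining points is a small constant fraction of $L_i$. We peel off sets whose average distance to \emph{each} remaining point is nearly $L_i/2$. Randomly permuting the points inside each set then makes every edge, in expectation, about half as long as its upper bound. Since this holds edge by edge, it applies to every problem.

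As in~\cite{EM}, we allow \emph{$\lambda$-metric graphs}. Their weights are symmetric and nonnegative, with $w_{u,u}=0$ and $w_{u,c}+w_{c,v}\ge\lambda w_{u,v}$ for all $u,v,c$, where $\lambda\in(0,1]$ is known. Metrics are the case $\lambda=1$, and squared metrics satisfy the inequality with $\lambda=1/2$.

\subsection{Our Results}

Fix $0<\eps<\lambda/2$. Our main result (Theorem~\ref{thm:universal}) is a sketch of $O(n)$ numbers, built with $O(n\eps^{-5}\log^4(n/\eps))$ queries and time. With probability at least $1-1/n$, it provides the following for all problems simultaneously, with no further queries.
\begin{itemize}
\item An estimate between $(\lambda/2-\eps)\opt$ and $\opt$.
\item A random solution of expected value at least $(\lambda/2-\eps)\opt$.
\end{itemize}
The number of queries is optimal up to logarithmic factors, since estimating any nonzero problem takes $\Omega(n)$ queries.

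To use the sketch, one solves the problem on an explicit ultrametric. This is often easy. For a monotone norm it is a single evaluation of the norm. For dispersion it gives, in $\tilde O(n)$ time, one random ordering of the points that is good for every $k$, whereas the greedy algorithm~\cite{BG} makes $\Theta(nk)$ queries.

In general, solving the problem on the ultrametric can be NP-hard. For quadratic assignment we get around this with additional queries (Theorem~\ref{thm:fast}). Given any pattern with $m$ edges and any fixed $\eps$, we find a $(\lambda/2-\eps)$-approximate placement using $\tilde O(n)$ queries and $\tilde O(n+m)$ time.

Finally, we prove a lower bound for each unweighted pattern separately (Theorem~\ref{thm:lower}). Suppose the pattern has $m$ edges and maximum degree $\Delta=o(n)$. Then finding a placement with any fixed ratio above $\lambda/2$ takes
\[
\Omega\big(\max\{n^2/m,\ nm/\Delta^2\}\big)\ \ge\ \Omega(n^{3/2}/\Delta)
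\]
queries. Thus $\lambda/2$ is the exact threshold for near-linear algorithms on every such pattern of degree $n^{1/2-\Omega(1)}$. For $\Delta$-regular patterns on $n$ vertices the bound is $\Omega(n^2/\Delta)$, and linear sampling matches it up to logarithmic factors. This includes $k$-hypermatching.

\subsection{Other Related Work}

Indyk gave sublinear constant-factor algorithms for several individual problems in our class, including diameter, maximum spanning tree and maximum TSP~\cite{Ind99}. He also gave a sublinear approximation scheme for max cut~\cite{Ind99b}. For dense problems such as max cut, the ratios of~\cite{Ind99b,EM} are better than ours. We know of no earlier sublinear algorithm that covers the whole class.

The closest structural idea is the greedy maximum-weight matching. Hassin, Rubinstein and Tamir used it for dispersion~\cite{HRT}. It also underlies the algorithms for metric quadratic assignment of Arkin, Hassin and Sviridenko~\cite{AHS} and of Nagarajan and Sviridenko~\cite{NS}, whose ratios are $1/4$ and $(e-1)/(2e)$. The edges of the greedy matching form a decomposition of the kind we need, so the \emph{existence} of one is implicit in those papers. However, finding even the first greedy edge takes $\Omega(n^2)$ queries. Our contribution is to find a substitute with $\tilde O(n)$ queries. Without the triangle inequality, quadratic assignment is hard to approximate within any polylogarithmic factor~\cite{MMS}.

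Combining multiplicative weights with sampling is a standard way to solve zero-sum games in sublinear time~\cite{GK,CHW}. Lemma~\ref{lm:order} uses the progressive filling procedure from max--min fair allocation~\cite{BerG}. The restriction to high-degree vertices in Lemma~\ref{lm:guess} follows the parameterized approximation scheme for partial vertex cover~\cite{Marx}.

Minimization problems behave differently and are outside our class. Sublinear algorithms are known for estimating the cost of minimum spanning trees~\cite{CS}, tours~\cite{CKT,AB} and Steiner trees~\cite{MRTV}, and for min-sum clustering~\cite{KLRSZ}.

\section{Providing a Sharp Decomposition}

We assume $n\ge2$ and unit-cost arithmetic. In this section and the next we set
\[
\delta=\eps/30\le\lambda/60,\qquad \rho=\lambda/2-14\delta\ \ge\ \delta .
\]
For distributions $p,p'$ on points, $w(p,p')$ is the expected weight between independent samples from $p$ and $p'$. We identify a point, or a nonempty set of points, with the uniform distribution on it.

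We use two standard facts. The first follows from Hoeffding's inequality and a union bound.

\begin{lemma}[Estimation]\label{lm:est}
Let $p$ be a distribution on $X\subseteq V$, and let $\kappa>0$. Sample $O(\eta^{-2}\log(n/\xi))$ points from $p$ and query their edges to $X$. With probability at least $1-\xi$, this gives estimates in $[0,\kappa]$ of $\sum_cp(c)\min\{w_{u,c},\kappa\}$, for all $u\in X$, with additive error at most $\eta\kappa$.
\end{lemma}

\begin{lemma}[Multiplicative weights, {\cite[Theorem 2.1]{AHK}}]\label{lm:mw}
Let $\eta\le1/2$ and $R=\lceil\eta^{-2}\log n\rceil$. Let $p^1$ be uniform on $X\subseteq V$. Given losses $g^r\in[0,1]^X$, which may be chosen adaptively, let $p^{r+1}(c)$ be proportional to $p^r(c)(1-\eta g^r(c))$. Then for every $R'\le R$ and $c\in X$,
\[
\sum_{r\le R'}g^r(c)\ \ge\ \sum_{r\le R'}\langle p^r,g^r\rangle-2\eta R .
\]
\end{lemma}

\subsection{A Graph Decomposition}

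A \emph{sharp decomposition} consists of a partition of $V$ into possibly empty \emph{layers} $\nu_1,\dots,\nu_t$ and numbers $L_1\ge\dots\ge L_t\ge0$. Writing $V_i=\nu_i\cup\dots\cup\nu_t$, we require the following for every $i$.
\begin{itemize}
\item[(D1)] $w_{u,v}\le L_i$ for all $u,v\in V_i$.
\item[(D2)] $\sum_{u\in\nu_i}w_{u,c}\ge\rho L_i|\nu_i|$ for every $c\in V_i$.
\end{itemize}
A point $u\in\nu_i$ has \emph{label} $\ell(u)=L_i$. For $u\ne v$ let $D_{u,v}=\max\{\ell(u),\ell(v)\}$, which defines an ultrametric. A \emph{shuffle} is a permutation $\sigma$ of $V$ that permutes each layer uniformly and independently.

\begin{lemma}\label{lm:shuffle}
For all $u\ne v$ we have $w_{u,v}\le D_{u,v}$ and $\E[w_{\sigma(u),\sigma(v)}]\ge\rho D_{u,v}$. Consequently, every problem satisfies $\rho\,\opt(D)\le\opt(w)\le\opt(D)$.
\end{lemma}
\begin{proof}
By symmetry assume $u\in\nu_i$ and $v\in V_i$, so that $D_{u,v}=L_i$. The first inequality is (D1). For the second, condition on $\sigma(v)=c$, a point of $V_i$. Then $\sigma(u)$ is uniform on $\nu_i\setminus\{c\}$. Since $w_{c,c}=0$, its expected distance to $c$ is at least $w(\nu_i,c)\ge\rho L_i$.

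Now relabel an optimal solution for $D$ by $\sigma$. The result is again a solution, and its expected value under $w$ is at least $\rho\,\opt(D)$.
\end{proof}

\subsection{Constructing One Layer}

We collect points that are far from a distribution of centers, and we move that distribution toward the points collected so far. Points are collected in batches of growing size, so that few rounds suffice even for a large layer.

\begin{lemma}\label{lm:layer}
Suppose all weights within $X\subseteq V$ are at most $L$. Using $O(n\delta^{-4}\log^3(n/\delta))$ queries and time, one can find with probability at least $1-(\delta/n)^5$ a set $S\subseteq X$ such that
\begin{itemize}
\item[(a)] all weights within $X\setminus S$ are at most $(1-\delta)L$, and
\item[(b)] $\sum_{u\in S}w_{u,c}\ge\rho L|S|$ for every $c\in X$.
\end{itemize}
\end{lemma}
\begin{proof}
Scale so that $L=1$. Let $\theta=\lambda(1-\delta)/2$ and $R=\lceil\delta^{-2}\log n\rceil$. We start with $S=\emptyset$ and run epochs $j=0,1,2,\dots$. Each epoch starts a new copy of multiplicative weights on $X$, with $\eta=\delta$, and has $R$ rounds. A round of epoch $j$ with current distribution $p$ does the following.
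\begin{enumerate}
\item Estimate $w(u,p)$ within $\delta$ for all $u\in X$. Call $u\in X\setminus S$ \emph{far} if its estimate is at least $\theta-\delta$.
\item If fewer than $2^j$ points are far, add them all to $S$ and stop the whole process.
\item Otherwise add a batch $A$ of $2^j$ far points to $S$. Estimate $w(A,c)$ within $\delta$ for all $c\in X$, and use these estimates as the losses.
\end{enumerate}
There are $O(\log n)$ epochs, and hence $O(R\log n)$ calls to Lemma~\ref{lm:est}. Taking $\xi=(\delta/n)^{O(1)}$ gives the stated cost and success probability. Assume from now on that all estimates are accurate.

Let $p$ be the distribution in the last round. Every $u\in X\setminus S$ has $w(u,p)<\theta$. Averaging the $\lambda$-triangle inequality over $p$ gives
\[
\lambda w_{u,v}\le w(u,p)+w(v,p)<\lambda(1-\delta)\qquad\text{for all }u,v\in X\setminus S,
\]
which is (a). To obtain (b), let $J$ be the last epoch.

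Suppose first that $J=0$. Then $|S|<R$, so we can afford to query all edges between $S$ and $X$. By (a), this reveals every edge of $X$ of weight greater than $1-\delta$. Replace $S$ by the endpoints of a maximal matching of these edges. Maximality preserves (a). Each matching edge $(u,v)$ has $w_{u,c}+w_{v,c}\ge2\theta$ for every $c$, and $\theta\ge\rho$, so (b) holds.

Now suppose that $J\ge1$, and fix $c\in X$. Every batch $A$ satisfies $w(A,p)\ge\theta-2\delta$ in its round, so that round has expected loss at least $\theta-3\delta$. Let $r_j$ be the number of batches in epoch $j$. By Lemma~\ref{lm:mw}, the values $w(A,c)$ of these batches sum to at least $(\theta-4\delta)r_j-2\delta R$. The first $J$ epochs were completed, so $|S|\ge R2^{J-1}$. Therefore
\begin{align*}
\sum_{u\in S}w_{u,c}
&\ge\sum_{j=0}^J2^j\big((\theta-4\delta)r_j-2\delta R\big)\\
&\ge(\theta-4\delta)(|S|-2^J)-2\delta R\,2^{J+1} &&\text{step 2 adds fewer than $2^J$ points}\\
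&\ge(\theta-4\delta)|S|-\delta|S|-8\delta|S| &&2^J\le2|S|/R\le2\delta|S|,\ \ \theta\le1/2\\
&\ge\rho|S|. &&\qedhere
\end{align*}
\end{proof}

\subsection{Constructing the Decomposition}

To bound the number of layers, we first raise the very small weights. Query all edges at one point, and let $W$ be the largest weight found. By the $\lambda$-triangle inequality, all weights are at most $2W/\lambda$. If $W=0$, every problem is trivial, so assume $W>0$. Set $\tau=\delta W/n^2$, and let $w'_{u,v}=\max\{w_{u,v},\tau\}$ for $u\ne v$. These weights again form a $\lambda$-metric.

\begin{lemma}\label{lm:raise}
For every problem and every solution $f$, we have $0\le\sum_ef_e(w'_e-w_e)\le\delta\,\opt(w)$.
\end{lemma}
\begin{proof}
The difference is at most $\tau n^2\max_ef_e=\delta W\max_ef_e$. Some relabeling of $f$ puts its largest coordinate on an edge of weight $W$, so $W\max_ef_e\le\opt(w)$.
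\end{proof}

\begin{theorem}\label{thm:decomp}
Using $O(n\delta^{-5}\log^4(n/\delta))$ queries and time, one can construct a sharp decomposition of $w'$ with probability at least $1-\frac1{3n}$. At most one point has label zero.
\end{theorem}
\begin{proof}
Start with $V_1=V$ and $L_1=2W/\lambda$. While $L_i\ge\tau$, obtain $\nu_i$ by applying Lemma~\ref{lm:layer} to $V_i$ and $L_i$. Then set $V_{i+1}=V_i\setminus\nu_i$ and $L_{i+1}=(1-\delta)L_i$. Parts (a) and (b) of the lemma give (D1) and (D2).

We reach $L_t<\tau$ with $t=O(\delta^{-1}\log(n/\delta))$. All weights of $w'$ are at least $\tau$, so $|V_t|\le1$. We set $\nu_t=V_t$ and reset $L_t$ to zero. A union bound over the layers gives the success probability.
\end{proof}

\section{Applications of the Sharp Decomposition}

\subsection{All Problems at Once}

Our sketch is the decomposition of Theorem~\ref{thm:decomp}, with the empty layers omitted.

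\begin{theorem}\label{thm:universal}
Let $0<\eps<\lambda/2$. The sketch is built with $O(n\eps^{-5}\log^4(n/\eps))$ queries and time. With probability at least $1-1/n$, the following hold for all problems simultaneously.
\begin{itemize}
\item The number $\rho\,\opt(D)/(1+\delta)$ lies between $(\lambda/2-\eps)\opt(w)$ and $\opt(w)$.
\item If $f$ is a $\phi$-approximate solution for $D$, then relabeling $f$ by a shuffle gives a solution of expected value at least $(\phi\lambda/2-\eps)\opt(w)$.
\end{itemize}
\end{theorem}
\begin{proof}
Lemmas~\ref{lm:shuffle} and~\ref{lm:raise} give
\[
\opt(w)\le\opt(D)\qquad\text{and}\qquad\rho\,\opt(D)\le\opt(w')\le(1+\delta)\opt(w).
\]
The first claim follows because $\rho/(1+\delta)\ge\lambda/2-15\delta$. The shuffled solution has expected value at least $\rho\phi\,\opt(D)$ under $w'$. Under $w$, its expected value is therefore at least $(\rho\phi-\delta)\opt(w)$.
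\end{proof}

Call a norm $\Phi$ on $\mathbb R^E$ \emph{monotone} if $\Phi(x)\le\Phi(y)$ whenever $|x_e|\le|y_e|$ for all $e$.

\begin{corollary}
Suppose the sketch is constructed successfully.
\begin{itemize}
\item[(a)] For every monotone norm $\Phi$ that is invariant under permutations of $V$, the number $\rho\,\Phi(D)/(1+\delta)$ lies between $(\lambda/2-\eps)\Phi(w)$ and $\Phi(w)$.
\item[(b)] List the layers in order, each in random order. For every $k$, the first $k$ points are a $(\lambda/2-\eps)$-approximation for dispersion in expectation.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), take $\F$ to be the nonnegative part of the unit ball of the dual norm. For (b), the $k$ points with the largest labels are optimal for $D$.
\end{proof}

\subsection{Placing a Pattern in Near-Linear Time}

A pattern $P$ has $n$ vertices, some possibly isolated, and $m$ edges with \emph{flows} $f_e>0$. We write $f(E')$ for the total flow of a set of edges, and $\deg(a)$ for the total flow at a vertex $a$. A \emph{placement} is a bijection $\pi$ from the vertices to the points. Its value is $\val(\pi)=\sum_{(a,b)}f_{a,b}\,w_{\pi(a),\pi(b)}$.

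\begin{theorem}\label{thm:fast}
Let $0<\eps<\lambda/2$. Given a pattern, one can find a placement of value at least $(\lambda/2-\eps)\opt$ with probability at least $1-1/n$. The algorithm uses $2^{\poly(1/\eps)}\,n\log^{O(1)}n$ queries and $2^{\poly(1/\eps)}(n+m)\log^{O(1)}n$ time.
\end{theorem}

The proof occupies the rest of this section. We first divide the vertices into a few classes, and find for each class a distribution on points that is far from every center. This gives the right ratio up to an additive error that depends on the largest degree. We then remove that error by guessing which vertices occupy the first few layers.

Until the last step of the proof we write $w$ for $w'$, and we fix a decomposition from Theorem~\ref{thm:decomp}. Number the points layer by layer, and let $\ell_1\ge\ell_2\ge\cdots$ be their labels. Placing $k$ vertices on the first $k$ points and applying Lemma~\ref{lm:shuffle} shows that
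\begin{equation}\label{eq:cover}
\opt\ge\rho\,\ell_k F\qquad\text{if some $k$ vertices touch edges of total flow at least $F$.}
\end{equation}

For an order of the vertices, let $\cov(k)$ be the total flow of the edges that touch the first $k$ vertices.

\begin{lemma}\label{lm:order}
In $O((n+m)\log n)$ time one can find an order of the vertices and numbers $x_e>0$ with the following properties. At every vertex $a$ we have $\sum_{e\ni a}x_e\le2$. For every $1\le k\le n$ and every set $E'$ of pattern edges,
\[
f(E')\le\max\{1,\ x(E')/k\}\cdot\cov(k).
\]
\end{lemma}
\begin{proof}
Initially all edges are uncovered. Let $r(a)$ be the flow of the uncovered edges at $a$, and let $\load(a)$ be the sum of $x_e$ over the covered edges at $a$. While some edge is uncovered, choose a vertex with $r(a)>0$ and the largest \emph{price} $y=r(a)/(2-\load(a))$. Append it to the order, and cover each of its uncovered edges $e$ by setting $x_e=f_e/y$. The vertices never chosen go last. A priority queue gives the running time.

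Just before a step with price $y$, each vertex $b$ with $r(b)>0$ satisfies $\load(b)+r(b)/y\le2$, with equality for the chosen vertex. The step does not change the left side. Hence loads never exceed $2$, and they stay below $2$ while $r(b)>0$. Moreover, the prices of successive steps do not increase, and each chosen vertex ends with load exactly $2$.

Let $C$ be the set of edges touching the first $k$ vertices, so $f(C)=\cov(k)$. If $C$ contains all edges, the claim is trivial. Otherwise those $k$ vertices all have load $2$, and so $x(C)\ge k$. Let $y$ be the price of step $k$. We have $f_e\ge yx_e$ on $C$ and $f_e\le yx_e$ outside $C$. Therefore
\[
f(E')\le f(C)+y\,\big(x(E')-x(C)\big).
\]
If $x(E')\le x(C)$, this is at most $f(C)$. Otherwise we use $y\le f(C)/x(C)$ to bound it by $f(C)\,x(E')/x(C)$.
\end{proof}

Let $N=\lceil\delta^{-4}\rceil$.

\begin{lemma}\label{lm:light}
Suppose all degrees are at most $d$. With probability at least $1-\xi$, one can construct a distribution on placements with
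\[
\E[\val]\ge(\lambda/2-20\delta)\,\opt-NdL_1 .
\]
The construction uses $n\cdot\poly(\delta^{-1}\log(n/\xi))$ queries. Constructing the distribution and sampling from it take $(n+m)\cdot\poly(\delta^{-1}\log(n/\xi))$ time.
\end{lemma}
\begin{proof}
If $n<N$, then $\opt\le NdL_1$ and any placement works. Otherwise order the vertices by Lemma~\ref{lm:order}. Set $N_0=0$, $N_1=N$ and $N_{i+1}=N_i+\lceil\delta N_i\rceil$, for as long as these numbers are at most $n$. Then replace the last one, $N_q$, by $n$.

\emph{Class} $i$ consists of the vertices with ranks in $(N_{i-1},N_i]$, and $n_i$ is its size. We have
\[
q=O(\delta^{-1}\log n),\qquad n_i\ge\delta^{-3},\qquad N_1\le2N,\qquad N_{i+1}\le(1+5\delta)N_i\ \ (i\ge1).
\]
Let $F_i$ be the flow of the edges whose earlier endpoint is in class $i$, so that $\cov(N_i)=F_1+\dots+F_i$. Let $\kappa_i=\ell_{\lceil N_i/2\rceil}$, which is positive, and let $w^i=\min\{w,\kappa_i\}$.

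A \emph{fractional assignment} is a list of distributions $z_1,\dots,z_q$ on $V$ with $\sum_in_iz_i(u)=1$ for each point $u$. We will approximately maximize
\[
\Psi(z)=\sum_{i=1}^qF_i\min_{c\in V}w^i(z_i,c).
\]

\emph{Step 1: a good fractional assignment exists.} Fix an optimal placement. Identify each pattern edge with its pair of points, and call the weight of that pair its length. Lay the pattern edges along $(0,\sum_ex_e]\subseteq(0,n]$ in order of nonincreasing length, giving $e$ a half-open interval of size $x_e$.

If the interval of $e$ meets $(N_{i-1},N_i]$ in a piece of size $x$, give class $i$ mass $x/2$ at each endpoint of $e$. In total each point carries mass at most $1$, and class $i$ has mass at most $n_i$. Increase the masses arbitrarily until all these bounds are tight, and divide those of class $i$ by $n_i$. This gives a fractional assignment $z^*$.

Let $\theta_i$ be the length of the edge whose interval contains $N_i$, or $0$ if there is no such edge. By (D1), an edge longer than $\kappa_i$ touches one of the first $\lceil N_i/2\rceil-1$ points. Such edges have total size less than $N_i$, and hence $\theta_i\le\kappa_i$. If $\theta_i>0$, all the mass of class $i$ comes from edges $(u,v)$ of length at least $\theta_i$. For each of them and every $c$,
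\[
w^i_{u,c}+w^i_{v,c}\ge\min\{\lambda w_{u,v},\kappa_i\}\ge\lambda\theta_i .
\]
Thus $\Psi(z^*)\ge\frac\lambda2\sum_iF_i\theta_i$.

For $0\le s<L_1$, let $E_s$ be the set of pattern edges longer than $s$, and let $i(s)$ be the number of indices $i$ with $\theta_i>s$. Then $x(E_s)\le N_{\min\{i(s)+1,\,q\}}$. If $i(s)\ge1$, Lemma~\ref{lm:order} gives $f(E_s)\le(1+5\delta)\cov(N_{i(s)})$. If $i(s)=0$, it gives $f(E_s)\le\cov(N_1)\le2Nd$. Integrating over $s$, we obtain
\[
\opt=\int_0^{L_1}f(E_s)\,ds\le(1+5\delta)\sum_iF_i\theta_i+2NdL_1 .
\]
Therefore
\begin{equation}\label{eq:bench}
\Psi(z^*)\ge\frac{\lambda}{2(1+5\delta)}\,(\opt-2NdL_1).
\end{equation}

\emph{Step 2: finding one.} Among the first $N_i$ vertices, take the $\lceil N_i/2\rceil$ with the most flow to later vertices. They touch flow at least $F_i/2$. By~\eqref{eq:cover}, $F_i\kappa_i\le2\opt/\rho$.

Set $\eta=\delta^2/q$. Run one copy of multiplicative weights on $V$ for each class, for $\lceil\eta^{-2}\log n\rceil$ rounds. Let $p_i^r$ be the distribution of class $i$ in round $r$. Round $r$ does the following.
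\begin{enumerate}
\item Estimate $w^i(u,p_i^r)$ within $\eta\kappa_i$, for all $i$ and $u$.
\item Partition $V$ into sets $S_i^r$ of sizes $n_i$ so as to maximize the estimated value of $\sum_iF_i\,w^i(S_i^r,p_i^r)$.
\item Estimate $w^i(S_i^r,c)$ within $\eta\kappa_i$ for all $i$ and $c$. These estimates, divided by $\kappa_i$, are the losses of class $i$.
\end{enumerate}
Item 2 is a transportation problem with $n$ sources and $q$ sinks, which can be solved in $O(nq^2(\log n+q\log q))$ time~\cite{Bre}. Its polytope is integral, so the estimated value of the partition is at least that of $z^*$. When all estimates are accurate, each round therefore satisfies
\[
\sum_iF_i\,w^i(S_i^r,p_i^r)\ge\Psi(z^*)-2\eta\sum_iF_i\kappa_i .
\]
Let $z_i$ be the average over $r$ of the uniform distributions on $S_i^r$. Then $z$ is a fractional assignment. By Lemma~\ref{lm:mw} and the accuracy of item 3, for every $c$ the value $w^i(z_i,c)$ is at least the average of $w^i(S_i^r,p_i^r)$ minus $4\eta\kappa_i$. Since $\rho\ge\delta$, we conclude that
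\begin{equation}\label{eq:solve}
\Psi(z)\ge\Psi(z^*)-6\eta\sum_iF_i\kappa_i\ge\Psi(z^*)-12\delta\,\opt .
\end{equation}

\emph{Step 3: rounding.} Each point $u$ independently picks class $i$ with probability $(1-\delta)n_iz_i(u)$, and picks nothing with probability $\delta$. A class \emph{overflows} if more than $n_i$ points pick it. If it does not overflow, its points are given to distinct uniformly random vertices of the class. All remaining vertices are placed arbitrarily on the free points.

Consider a pattern edge $(a,b)$, with earlier endpoint $a$ in class $i$ and with $b$ in class $j$. Fix points $u\ne v$, and condition on $u$ picking $i$ and $v$ picking $j$. The number of other points that pick $i$ has mean at most $(1-\delta)n_i$ and variance at most $n_i$. By Chebyshev's inequality, class $i$ overflows with probability at most $n_i/(\delta n_i-2)^2\le4\delta$. The same bound holds for class $j$.

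If neither class overflows, then $a$ receives $u$ and $b$ receives $v$ with probability at least $1/(n_in_j)$, also when $i=j$. Hence
\[
\Pr[\pi(a)=u,\ \pi(b)=v]\ge(1-\delta)^2(1-8\delta)\,z_i(u)z_j(v)\ge(1-10\delta)\,z_i(u)z_j(v).
\]
Pairs with $u=v$ contribute nothing to $w(z_i,z_j)$, and $w(z_i,z_j)\ge\min_cw^i(z_i,c)$. Summing over the pattern edges gives $\E[\val]\ge(1-10\delta)\Psi(z)$. Together with~\eqref{eq:bench} and~\eqref{eq:solve}, this proves the lemma.
\end{proof}

\subsection{Removing the Additive Error}

Let $K=\lceil N/\delta^2\rceil$ and $M=\lceil K/\delta\rceil$. If $n\le4M/\delta^2$, we query everything and try all placements. Otherwise let $j$ be the first index with $|\nu_1|+\dots+|\nu_j|\ge M$. There are two cases.
\begin{itemize}
\item If $|\nu_j|\ge M/\delta$, set $h=j$ and create $M$ \emph{virtual points} with label $L_h$. They will stand for random points of $\nu_h$.
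\item Otherwise set $h=j+1$ and create no virtual points.
\end{itemize}
Let $T=V\setminus V_h$. The \emph{slots} are the points of $T$ together with the virtual points. Their number $s$ satisfies $M\le s\le M+M/\delta$. Every slot has label at least $L_h$, and every point of $V_h$ has label at most $L_h$.

Sort the vertices by nonincreasing degree. The first $K$ are \emph{heavy}, and the first $s+\lceil s/\delta\rceil$ are \emph{candidates}. Let $d$ be the smallest degree of a heavy vertex. The heavy vertices touch flow at least $Kd/2$, and $\ell_K\ge L_h$. So~\eqref{eq:cover} gives
\begin{equation}\label{eq:heavy}
NdL_h\le\frac{2N}{\rho K}\,\opt\le2\delta\,\opt .
\end{equation}

A \emph{guess} $\gamma$ puts some candidates on distinct slots, so that every heavy vertex is on a slot and every point of $T$ is occupied. There are $2^{\poly(1/\delta)}$ guesses. The \emph{slot value} $\sv(\gamma)$ is a sum over the pattern edges with an endpoint on a slot. Each contributes its flow times the largest label of a slot holding one of its endpoints.

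The \emph{residual pattern} $P_\gamma$ is obtained by deleting the vertices on $T$ and deleting the edges at the vertices on virtual points. It has $|V_h|$ vertices and maximum degree at most $d$. Let $\opt_\gamma$ be its optimum on $V_h$.

\begin{lemma}\label{lm:guess}
Some guess satisfies $\sv(\gamma)+\opt_\gamma\ge(1-6\delta)\opt$.
\end{lemma}
\begin{proof}
Define weights $w^+$ on the real and virtual points as follows. A pair containing a slot gets the larger of its two labels, and any other pair keeps its weight. Then $w^+\ge w$ on $V$. Start from an optimal placement $\pi$, whose $w^+$-value is at least $\opt$. We modify it twice.

First, let $B$ be the set of non-candidates placed on $T$. At least $s/\delta$ candidates are placed outside $T$. Choose a uniformly random injection $g$ from $B$ to these candidates, and exchange each $a\in B$ with $g(a)$. Any fixed vertex lies in $g(B)$ with probability at most $\delta$. This remains true after conditioning on some $g(a)$ being a specified different vertex.

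Call an edge \emph{charged} if its original $w^+$-weight equals $\ell(\pi(a))$ for one of its endpoints $a\in B$. The charged edges contributed at most $\sum_{a\in B}\deg(a)\ell(\pi(a))$. We count two disjoint groups of edges after the exchange.
\begin{itemize}
\item The first group is the uncharged edges that avoid $g(B)$. Such an edge loses no weight, because either it does not move or its weight was the label of an endpoint that stays on $T$. Each uncharged edge avoids $g(B)$ with probability at least $1-2\delta$.
\item The second group is the edges with exactly one endpoint in $g(B)$. Since $\deg(g(a))\ge\deg(a)$, those at $g(a)$ contribute at least $(1-\delta)\deg(a)\ell(\pi(a))$ in expectation.
\end{itemize}
So some choice of $g$ keeps a $1-2\delta$ fraction of the $w^+$-value. Now only candidates are on slots.

Second, move the heavy vertices that are not on slots to distinct uniformly random slots holding no heavy vertex. Displaced vertices go to the vacated points. There are at least $s-K\ge K/(2\delta)$ such slots, so each vertex is displaced with probability at most $2\delta$. An edge with no displaced endpoint loses no weight, because weights within $V_h$ are at most $L_h$ and slot labels are at least $L_h$. So some outcome keeps a $1-4\delta$ fraction of the value.

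The vertices now on slots form a guess $\gamma$, and all other vertices occupy distinct points of $V_h$. The $w^+$-value is therefore at most $\sv(\gamma)+\opt_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
The layers $\nu_h,\dots,\nu_t$ form a sharp decomposition of $V_h$. For each guess $\gamma$, apply Lemma~\ref{lm:light} to $P_\gamma$ on $V_h$. Then generate a placement of $P$ in three independent steps.
\begin{enumerate}
\item Sample a placement of $P_\gamma$ on $V_h$.
\item Place vertices on $T$ according to $\gamma$, and shuffle the layers in $T$.
\item Move the vertices that $\gamma$ puts on virtual points to distinct uniformly random points of $\nu_h$. Other vertices displaced by this go to the vacated points.
\end{enumerate}
Step 3 moves at most $\delta|\nu_h|$ vertices. So it displaces any fixed other vertex with probability at most $\delta$, even given that one of the moves goes to a specified different point. We bound the expected weight of each kind of edge.
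\begin{itemize}
\item For an edge with an endpoint on $T$, the argument of Lemma~\ref{lm:shuffle} gives at least $\rho$ times the larger label of its slots.
\item If both endpoints are on virtual points, the same argument gives at least $\rho L_h$.
\item Suppose one endpoint is on a virtual point and the other is on no slot. Let $c$ be the position of the latter after step 1. The expected weight is at least $(1-\delta)w(\nu_h,c)\ge(1-\delta)\rho L_h$.
\item An edge of $P_\gamma$ keeps its weight from step 1 with probability at least $1-2\delta$.
\end{itemize}
For the guess of Lemma~\ref{lm:guess}, we therefore have
\begin{align*}
\E[\val]&\ge(\lambda/2-21\delta)\big(\sv(\gamma)+\opt_\gamma\big)-NdL_h &&\text{by Lemma~\ref{lm:light}}\\
&\ge(\lambda/2-26\delta)\,\opt. &&\text{by Lemma~\ref{lm:guess} and~\eqref{eq:heavy}}
\end{align*}
Since $\val\le\opt$ always, the value is at least $(\lambda/2-27\delta)\opt$ with probability at least $\delta$. We generate $O(\delta^{-1}\log n)$ placements for each guess, so that one of them is this good with probability at least $1-\frac1{3n}$.

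It remains to select a good placement without querying all $m$ of its edges. The value $Z$ of a placement under $D$ can be computed without queries, and $Z\le\opt/\rho\le\opt/\delta$ by Lemma~\ref{lm:shuffle}. Sample a pattern edge in proportion to its contribution to $Z$, and query its weight. This gives an unbiased estimate of $\val$ that lies in $[0,Z]$. By Hoeffding's inequality, $O(\delta^{-4}\log(1/\xi))$ samples give error at most $\delta\,\opt$ with probability at least $1-\xi$.

We output the placement with the largest estimate. Its value is at least $(\lambda/2-29\delta)\opt$. Returning from $w'$ to the original weights costs another $\delta\,\opt$ by Lemma~\ref{lm:raise}, and $30\delta=\eps$. Finally, choose $\xi=2^{-\poly(1/\delta)}n^{-2}$, so that all calls to Lemma~\ref{lm:light} and all evaluations succeed together with probability at least $1-\frac1{3n}$. Multiplying the cost per guess by the number of guesses gives the stated bounds.
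\end{proof}

\section{Impossibility Results}

Two simple instances already show that Theorem~\ref{thm:universal} is essentially optimal. First, Esfandiari and Mitzenmacher~\cite{EM} show that $\Omega(n)$ queries are needed to distinguish the all-zero graph from one with a single point at distance $1$ from all others. Every problem with a nonzero solution has a positive optimum on the second graph. So estimating any such problem, within any factor, takes $\Omega(n)$ queries. Second, hiding one edge of weight $2/\lambda$ among edges of weight $1$ shows that beating $\lambda/2$ for the diameter takes $\Omega(n^2)$ queries.

We now show that the barrier at $\lambda/2$ is present in every sparse unweighted pattern.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. Let $0<\eps\le1/2$. Let $P$ be any pattern with $m\ge1$ edges, all of flow $1$, and maximum degree $\Delta\le c_0\eps^5n$. Suppose an algorithm makes at most $Q$ queries and, on every $\lambda$-metric graph, finds a $(\lambda/2+\eps)$-approximate placement of $P$ with probability at least $2/3$. Then
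\[
Q=\Omega\big(\eps^5\max\{n^2/m,\ nm/\Delta^2\}\big).
\]
\end{theorem}
\begin{proof}
Let $b=\lceil(144/\eps)^2\rceil$ and $g=\lfloor n/b\rfloor$. Divide the vertices of $P$ as evenly as possible into $g$ groups, which then have sizes between $b$ and $2b$. Two groups, possibly equal, are \emph{joined} if a pattern edge runs between them. Each group is joined to at most $pg$ groups, where $p=2b\Delta/g\le4b^2\Delta/n$. For small enough $c_0$ we have $p\le\eps/16$.

Give each point an independent uniformly random group as its \emph{color}. A pair of distinct points is \emph{long}, with weight $2/\lambda$, if their colors are joined. All other pairs have weight $1$. These weights form a $\lambda$-metric.

We first bound the optimum. Place the vertices of each group on points of that color, leaving out a uniformly random subset if there are too few points. The number of points of a color has mean $n/g$ and variance at most $2b$, and the group has at most $n/g+1$ vertices. So a vertex is left out with probability at most $(1+\sqrt{2b})/b\le3/\sqrt b$. The expected fraction of pattern edges with an endpoint left out is at most $6/\sqrt b\le\eps/24$. By Markov's inequality, $\opt\ge(1-\eps/4)\,2m/\lambda$ with probability at least $5/6$.

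Let $X$ be the number of pattern edges that the algorithm places on long pairs. Its placement has value at most $m+2X/\lambda$. With probability at least $1/2$, the algorithm succeeds and the bound on $\opt$ holds. In that case
\[
X\ge m\big((\lambda/2+\eps)(1-\eps/4)-\lambda/2\big)\ge3\eps m/4 .
\]
Thus $\E[X]\ge3\eps m/8$. Fix the algorithm's coins so that this inequality still holds. We now give two upper bounds on $\E[X]$.

For the first, run the algorithm with every answer equal to $1$. This determines a fixed list of queries and a fixed placement. The true run is identical unless one of these queries is long. A fixed pair is long with probability at most $2m/g^2$. Hence
\[
\E[X]\le m(Q+1)\cdot2m/g^2,
\]
which gives $Q+1=\Omega(\eps^5n^2/m)$.

For the second, call a point \emph{open} if it has been in at most $1/(2p)$ queries and none of them was long. Otherwise call it \emph{closed}. Condition on the answers so far and on the colors of all points except an open point $u$. The color of $u$ is then uniform among the colors consistent with its answers. Each answer excludes at most $pg$ colors, so at least $g/2$ remain. Hence, given the answers so far, any pair with an open endpoint is long with probability at most $2p$.

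At most $4pQ$ points are in more than $1/(2p)$ queries. Every other closed point was open when it received its first long answer. The expected number of long answers to queries with an open endpoint is at most $2pQ$, and each closes at most two points. So at most $8pQ$ points are closed at the end, in expectation. Counting separately the pattern edges placed with and without an open endpoint gives
\[
\E[X]\le2pm+\frac\Delta2\cdot8pQ .
\]
Since $p\le\eps/16$, we obtain $Q\ge\eps m/(16p\Delta)=\Omega(\eps^5nm/\Delta^2)$. This also shows that $Q\ge1$, so the first bound holds with $Q$ in place of $Q+1$.
\end{proof}

The geometric mean of the two terms in the bound is $n^{3/2}/\Delta$. Combining this with Theorem~\ref{thm:fast} gives the following.

\begin{corollary}
Fix $\lambda$ and $c>0$. For every nonempty unweighted pattern of maximum degree at most $n^{1/2-c}$, a placement with any fixed ratio below $\lambda/2$ can be found with $\tilde O(n)$ queries. Any fixed ratio above $\lambda/2$ requires $\Omega(n^{1+c})$ queries.
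\end{corollary}

Some restriction on the degree is necessary, since dense problems such as max cut admit $(1-\eps)$-approximations with $\tilde O(n)$ queries. For regular patterns we can determine the cost of every ratio above the threshold.

\begin{corollary}
Fix $\lambda$ and a ratio strictly between $\lambda/2$ and $1$. For every unweighted $\Delta$-regular pattern on $n$ vertices with $1\le\Delta=o(n)$, finding a placement with this ratio has query complexity $\tilde\Theta(n^2/\Delta)$. In particular, $k$-hypermatching has query complexity $\tilde\Theta(n^2/k)$ for $2\le k=o(n)$.
\end{corollary}
\begin{proof}
The lower bound is Theorem~\ref{thm:lower} with $m=n\Delta/2$. The upper bound is the hypermatching argument of~\cite{EM}, which applies to any regular pattern.

Given $\beta$, their algorithm makes $\tilde O((n+\beta)/\lambda)$ expected queries. With probability $1-O(1/n)$, it produces independent values $Y_e$ for some $\alpha$ with $\alpha\sum_ew_e\ge\beta$. Here $Y_e=\alpha w_e$ if $\alpha w_e>1$, and otherwise $Y_e$ is an indicator with mean $\alpha w_e$.

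Write the ratio as $1-\zeta$, and take $\beta=36n^2\log n/(\zeta^2\Delta)$. A uniformly random placement shows that $\opt\ge\frac\Delta n\sum_ew_e$, so $\alpha\,\opt\ge36n\log n/\zeta^2$. By the Chernoff bound, the $Y$-value of a fixed placement differs from its mean by more than $\zeta\alpha\,\opt/2$ with probability at most $2\exp(-3n\log n)$. A union bound over the $n!$ placements shows that the best placement for $Y$ has ratio $1-\zeta$ with high probability. Stopping the algorithm at ten times its expected number of queries gives a worst-case bound.
\end{proof}

\section{Conclusion}

One near-linear set of queries approximates every label-invariant linear maximization problem on a metric within $1/2-\eps$. For each sufficiently sparse unweighted pattern, no near-linear algorithm finds a better placement in the worst case.

Three questions remain open. We do not know whether $O_\eps(n)$ queries suffice for the sketch, or whether the dependence on $1/\eps$ in Theorem~\ref{thm:fast} can be made polynomial. Also, Theorem~\ref{thm:lower} concerns finding a placement. Estimating only its value can be easier, and we have not determined the best ratio for that task pattern by pattern.

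\end{document}
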